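\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,cite}

\renewcommand\thesection{\arabic{section}}
\renewcommand\thesubsection{\thesection.\arabic{subsection}}
\renewcommand\thesectiondis{\arabic{section}}
\renewcommand\thesubsectiondis{\thesectiondis.\arabic{subsection}}

\newcommand{\kq}{$\mathbf{k^2Q}$}
\newcommand{\hs}{\sum_{i=1}^{k-1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{\huge k$^2$Q by Substitution: A Short Proof of the Quadratic-Form
Schedulability and Response Time Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the main result of the \kq{} framework of
Chen, Huang, and Liu. That result turns a $k$-point last-release test for
fixed-priority scheduling into a closed-form quadratic condition, for any task
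and platform model. It was proved by solving a parametric linear program through
its extreme points. We obtain it by one substitution: if the test fails, each
last release time is bounded in terms of the total demand, and inserting these
bounds into the total demand gives the negation of the quadratic condition. The
same line proves the response time bound, for which a second linear program was
used. We also prove the remaining lemmas of the framework at full strength, and
derive its uniprocessor response time bound and its factor
$\frac{3+\sqrt7}{2}$ for global rate-monotonic scheduling directly from the
schedule. No external result is used.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A real-time system can be trusted only if its deadlines are guaranteed before it
runs. Under fixed-priority scheduling, the standard guarantee compares demand
with available time at a large number of time points \cite{LSD89,Leh90}.
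Closed-form conditions, beginning with the utilization bound of Liu and Layland
\cite{LL73}, give up some precision in return for speed, but they are usually
derived for one task model at a time.

The \kq{} framework of Chen, Huang, and Liu \cite{k2Q} does this derivation once
for many models. To analyze a task with $k-1$ higher-priority tasks, it keeps
$k$ time points: the last release of each of those tasks in a window, and the
end of the window. Its main result \cite[Lemma~1]{k2Q} is a quadratic condition
under which the demand is met at one of these points, wherever the last releases
lie. A companion result \cite[Lemma~6]{k2Q} bounds the response time. We show
that both follow from the same one-line inequality.

\noindent\textbf{Related Work.}
Several instances of the framework have been established for particular task
models. Abdelzaher et al.\ \cite{ASL04} prove the utilization bound $2-\sqrt2$
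for acyclic tasks, and Huang and Chen \cite{HC15} give tests and the same bound
for multi-mode tasks. Bini, Parri, and Dossena \cite{BPD15} found the quadratic
response time bound for uniprocessor sporadic tasks in parallel with \cite{k2Q}.
For the model-independent statements, the only earlier proofs we know are those
of \cite{k2Q}, to which the report \cite{compare} also refers. Our comparison is
therefore with these proofs and not with the model-specific ones.

Bounding the demand by a linear function of the response time, and then solving
for the response time, is an old idea. It underlies the linear-time bounds of
Davis and Burns \cite{DB08} and Bini et al.\ \cite{BNRB09}; see also Deppert and
Jansen \cite{DJ22}. Our proof applies this idea to the $k$-point test.

\noindent\textbf{Comparison to the Original Proof:}
In \cite{k2Q}, the smallest execution time that defeats the test is expressed as
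a linear program. The program is relaxed and rewritten with a slack variable.
With the slack fixed, it is shown to be bounded, the extreme point theorem is
applied, and one extreme point is constructed, checked for feasibility, and
compared with the others. Finally the slack is optimized. The response time
bound uses another program, with its own boundedness argument and a linear
system to solve.

Our starting point, Eq.~\eqref{eq:fail} below, already occurs in \cite{k2Q}, in
non-strict form, as a constraint of the rewritten program. What we add is the
observation that substituting it into the total demand finishes both proofs. No
optimum has to exist, be found, or be verified, so the optimization steps above
all disappear. In the language of linear programming, the substitution is a weak
duality certificate, but the proof needs none of that theory.

\noindent\textbf{Contributions.}
Lemmas~\ref{lem:main} to~\ref{lem:resp-order} below carry the same numbers as in
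\cite{k2Q} and make up the whole framework.
\begin{itemize}
\item We prove the main result (Lemma~\ref{lem:main}) and the response time
bound (Lemma~\ref{lem:resp}) by the single substitution in Eq.~\eqref{eq:key}.
\item We prove the worst-case ordering and the utilization bounds by short
algebra, without an exchange argument or a constrained minimization.
\item We derive two principal applications in Section~\ref{sec:apps} from the
scheduling rule alone, so that no work is left to a cited schedulability test.
\end{itemize}
All the bounds are due to the authors cited above. Only the simplification is
claimed here.

\section{Basic Task and Scheduling Models}
\label{sec:model}

A sporadic task $\tau_i$ releases jobs at least $T_i>0$ time units apart. Each
job needs at most $C_i>0$ units of execution and is due $D_i$ time units after
its release. We write $U_i=C_i/T_i$ for the utilization. Deadlines are
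\emph{implicit} when $D_i=T_i$ for all tasks. The time from the release of a job
to its completion is its \emph{response time}, and a task is \emph{schedulable}
if this never exceeds $D_i$.

The system starts empty at some finite time. An unfinished job is \emph{ready}
once it is released and the earlier jobs of its task are complete. Tasks have
distinct fixed priorities, and $M\ge1$ identical processors preemptively run the
$M$ ready jobs of highest priority, or all ready jobs if there are fewer.
Rate-monotonic (RM) priorities favor smaller $T_i$. This concrete model is
needed only in the examples and in Section~\ref{sec:apps}.

\section{Analysis Flow}
\label{sec:flow}

As in \cite{k2Q}, we fix one task $\tau_k$ with $k\ge2$, and
$hp(\tau_k)=\{\tau_1,\ldots,\tau_{k-1}\}$ is the set of tasks above it. An
analysis has two parts. The first depends on the model and shows that a late job
violates $k$ linear inequalities. The second eliminates the last release times
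from these inequalities. The framework is the second part. It is a statement
about real numbers, in which $C_i$ and $U_i$ need not have their sporadic
meaning.

\section{\kq{} by Substitution}
\label{sec:framework}

We first recall the setting of \cite{k2Q}. Let $C_k>0$, and for $i<k$ let
$\alpha_i,\beta_i,U_i>0$ and $C_i\ge0$. Consider time points
$0\le t_1\le\cdots\le t_k$ with $t_k>0$. The indexing of $hp(\tau_k)$ that sorts
these points is the \emph{last release time ordering}. For $j=1,\ldots,k$, we
say that point $j$ \emph{passes} if
\begin{equation}
\label{eq:test}
C_k+\hs\alpha_it_iU_i+\sum_{i=1}^{j-1}\beta_iC_i\le t_j,
\end{equation}
and that it \emph{fails} otherwise.

\begin{definition}
\label{def:test}
These data form a \emph{$k$-point last-release schedulability test} if $\tau_k$
is schedulable whenever at least one point passes.
\end{definition}

\begin{definition}
\label{def:resp}
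The coefficients form a \emph{$k$-point last-release response time analysis} if
the response time to execute $C_k$ is at most the supremum of $t_k$ over all
choices of time points for which points $1,\ldots,k-1$ fail and
Eq.~\eqref{eq:test} is an equality for $j=k$.
\end{definition}

\subsection{Notes on Notation}

We abbreviate $a_i=\alpha_iU_i>0$ and $b_i=\beta_iC_i\ge0$, and put
\[
A=\hs a_i,\qquad B_j=\sum_{\ell=j}^{k-1}b_\ell,\qquad Q=\hs a_iB_i,
\]
so that $B_k=0$. The \emph{total demand} is
\begin{equation}
\label{eq:W}
W=C_k+B_1+\hs a_it_i.
\end{equation}
The left-hand side of Eq.~\eqref{eq:test} equals $W-B_j$. Hence point $j$ fails
exactly when
\begin{equation}
\label{eq:fail}
t_j<W-B_j.
\end{equation}

\subsection{Schedulability Test Framework}

The following lemma is the main result of \cite{k2Q}.

\begin{lemma}
\label{lem:main}
Suppose that $\hs\alpha_iU_i\le1$ and
{\small
\begin{equation}
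\label{eq:main}
\frac{C_k}{t_k}\le1-\hs\alpha_iU_i-
\frac{\hs\bigl(\beta_iC_i-\alpha_iU_i\sum_{\ell=i}^{k-1}\beta_\ell C_\ell\bigr)}{t_k}.
\end{equation}}%
Then some point passes. In particular, for a test as in
Definition~\ref{def:test}, task $\tau_k$ is schedulable.
\end{lemma}

\begin{proof}
Suppose that every point fails. Substituting Eq.~\eqref{eq:fail} for
$j=1,\ldots,k-1$ into Eq.~\eqref{eq:W} gives
\begin{equation}
\label{eq:key}
W<C_k+B_1+AW-Q.
\end{equation}
For $j=k$, Eq.~\eqref{eq:fail} reads $t_k<W$. Since $A\le1$,
\[
(1-A)t_k\le(1-A)W<C_k+B_1-Q.
\]
After division by $t_k$, this is the negation of Eq.~\eqref{eq:main}.
\end{proof}

\begin{example}
The running example of \cite{k2Q} has $k=3$, $(a_1,a_2)=(0.2,0.5)$,
$(b_1,b_2)=(2,4)$, and $t_3=36$, so $W=C_3+6+0.2t_1+0.5t_2$. If all points fail,
then $t_1<W-6$, $t_2<W-4$, and $36<W$. Thus $10.8<0.3W<C_3+2.8$, that is,
$C_3>8$.
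\end{example}

\noindent\textbf{Remarks:}
The statement in \cite{k2Q} also assumes $B_1\le t_k$. We did not use this, and
it is in fact redundant: since $Q\le AB_1$, Eq.~\eqref{eq:main} implies
$0<C_k\le(1-A)(t_k-B_1)$.

The linear program also shows that the bound cannot be improved, and this can be
checked directly at the extreme point of \cite{k2Q}. Let $B_1\le t_k$ and take
$t_j=t_k-B_j$. These points are non-negative and sorted, and
$W=C_k+B_1+At_k-Q$. If Eq.~\eqref{eq:main} is violated, then $W>t_k$, so they
all fail.

When the last release time ordering is unknown, the next lemma supplies a safe
one. It is Smith's ratio rule \cite{Smith56} with time reversed, and we include
the standard pairwise proof of that rule.

\begin{lemma}
\label{lem:order}
Among all orderings of $hp(\tau_k)$, a non-increasing order of
$\frac{\beta_iC_i}{\alpha_iU_i}$ minimizes $Q$, and hence the right-hand side of
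Eq.~\eqref{eq:main}.
\end{lemma}

\begin{proof}
With $\rho_i=b_i/a_i$, and sums over $1\le i\le\ell\le k-1$,
\[
Q=\sum_{i\le\ell}a_ia_\ell\,\rho_\ell
\ \ge\ \sum_{i\le\ell}a_ia_\ell\min\{\rho_i,\rho_\ell\}=:Q^*.
\]
Equality holds if $\rho_1\ge\cdots\ge\rho_{k-1}$, and none of $Q^*$, $A$, and
$B_1$ depends on the ordering.
\end{proof}

\subsection{Different Utilization Bounds}
\label{sec:util}

In this subsection we write $x=\hs U_i$ and $y=C_k/t_k$, and we assume that
$\alpha,\beta>0$ satisfy
\begin{equation}
\label{eq:ab}
\alpha x\le1,\qquad\alpha_i\le\alpha,\qquad\beta_iC_i\le\beta U_it_k
\quad(i<k).
\end{equation}
The further assumptions of \cite{k2Q}, namely $\beta x\le1$ and, in
Lemma~\ref{lem:total}, $\alpha+\beta\ge1$, will not be used. Each lemma
concludes that some point passes, which means schedulability under
Definition~\ref{def:test}.

\begin{lemma}
\label{lem:quad}
Under Eq.~\eqref{eq:ab}, some point passes if
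\begin{align}
y&\le1-(\alpha+\beta)x+\alpha\beta\hs U_i\sum_{\ell=i}^{k-1}U_\ell
\label{eq:quad1}\\
&=1-(\alpha+\beta)x+\frac{\alpha\beta}{2}\Bigl(x^2+\hs U_i^2\Bigr).
\label{eq:quad2}
\end{align}
\end{lemma}

\begin{proof}
Raise $a_i$ to $\alpha U_i$ and $b_i$ to $\beta U_it_k$. For the raised
coefficients, Eq.~\eqref{eq:main} is Eq.~\eqref{eq:quad1}, so some point passes
by Lemma~\ref{lem:main}. As all $t_i\ge0$, it also passes with the original
coefficients. Expanding $x^2$ gives Eq.~\eqref{eq:quad2}.
\end{proof}

For the next two lemmas, put
\[
s=\alpha+\beta,\qquad\gamma=\frac{k\alpha\beta}{2(k-1)},\qquad
g(z)=1-sz+\gamma z^2.
\]
Following \cite{k2Q}, we use $\hs U_i^2\ge x^2/(k-1)$. By Lemma~\ref{lem:quad},
it then suffices to show $y\le g(x)$. Note that
$s^2\ge4\alpha\beta\ge4\gamma$, so the square roots below are real.

\begin{lemma}
\label{lem:excl}
Under Eq.~\eqref{eq:ab}, some point passes if
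\[
x\le\frac{k-1}{k}\cdot
\frac{s-\sqrt{s^2-2\alpha\beta(1-y)\frac{k}{k-1}}}{\alpha\beta}.
\]
\end{lemma}

\begin{proof}
The right-hand side is the smaller root of $g(z)-y$, whose leading coefficient
is positive. Hence $g(x)\ge y$.
\end{proof}

\begin{lemma}
\label{lem:total}
Assume Eq.~\eqref{eq:ab}. If $\alpha^2+\beta^2>1$ and
$k>\frac{s^2-1}{\alpha^2+\beta^2-1}$, some point passes provided that
\begin{equation}
\label{eq:total1}
x+y\le\frac{k-1}{k}\cdot
\frac{s-\sqrt{s^2-2\alpha\beta\frac{k}{k-1}}}{\alpha\beta}.
\end{equation}
In every case, some point passes provided that
\begin{equation}
\label{eq:total2}
x+y\le1+\frac{(k-1)\bigl((s-1)-\frac12s^2+\frac12\bigr)}{k\alpha\beta}.
\end{equation}
\end{lemma}

\begin{proof}
In the first case, the condition on $k$ rearranges to
$(k-1)(s^2-1)>2k\alpha\beta$, that is, $s^2-4\gamma>1$. The right-hand side of
Eq.~\eqref{eq:total1} is the smaller root $z_0$ of $g$. Expanding $g$ at $z_0$
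and using $z_0-x\ge y>0$, we get
\[
g(x)=\sqrt{s^2-4\gamma}\,(z_0-x)+\gamma(z_0-x)^2\ge y.
\]
The right-hand side of Eq.~\eqref{eq:total2} equals
$1-\frac{(s-1)^2}{4\gamma}$, which is the least value of
$z+g(z)=1-(s-1)z+\gamma z^2$. So Eq.~\eqref{eq:total2} gives $x+y\le x+g(x)$.
\end{proof}

\subsection{Response Time Analysis Framework}

The substitution in Eq.~\eqref{eq:key} used only the failure of points
$1,\ldots,k-1$. It therefore covers Definition~\ref{def:resp} as well.

\begin{lemma}
\label{lem:resp}
For an analysis as in Definition~\ref{def:resp} with $\hs\alpha_iU_i<1$, the
response time to execute $C_k$ is at most
\begin{equation}
\label{eq:resp}
\frac{C_k+\hs\beta_iC_i-\hs\alpha_iU_i\sum_{\ell=i}^{k-1}\beta_\ell C_\ell}
{1-\hs\alpha_iU_i}.
\end{equation}
\end{lemma}

\begin{proof}
For every choice of points in Definition~\ref{def:resp}, Eq.~\eqref{eq:key}
holds and $t_k=W$. Hence $t_k<(C_k+B_1-Q)/(1-A)$.
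\end{proof}

\begin{lemma}
\label{lem:resp-order}
The ordering of Lemma~\ref{lem:order} maximizes the bound in
Lemma~\ref{lem:resp}.
\end{lemma}

\begin{proof}
The bound depends on the ordering only through $Q$, and it decreases in $Q$.
\end{proof}

\section{Applications to Sporadic Task Models}
\label{sec:apps}

The framework is now proved. This section recovers two of its applications. In
each, we read $k$ failing points off an actual schedule, so neither a critical
instant theorem nor an intermediate test is required.

\subsection{Uniprocessor Arbitrary-Deadline Systems}

The next bound is \cite[Theorem~4]{k2Q}, also obtained in \cite{BPD15}. The
window in its proof is Lehoczky's busy window \cite{Leh90}.

\begin{theorem}
\label{thm:uni}
Let $M=1$ and $\sum_{i=1}^kU_i\le1$, and index $hp(\tau_k)$ so that
$T_1\ge\cdots\ge T_{k-1}$. Every job of $\tau_k$ has response time at most
\[
\frac{C_k+\hs C_i-\hs U_i\sum_{\ell=i}^{k-1}C_\ell}{1-\hs U_i}.
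\]
\end{theorem}

\begin{proof}
Let a job $J$ of $\tau_k$ be released at time $r$ and be unfinished at time
$t_k>r$. Take as time $0$ the latest instant, not after $r$, at which all jobs
of $\tau_1,\ldots,\tau_k$ released strictly earlier are complete. If $J$ is the
$h$-th job of $\tau_k$ released from time $0$ on, then $r\ge(h-1)T_k$.
Throughout $[0,t_k)$, the processor runs these $h$ jobs or higher-priority jobs
released in this interval. The $h$ jobs receive less than $hC_k$ in total.

For $i<k$, let $t_i$ be the last release of $\tau_i$ in $[0,t_k)$, or $0$ if
there is none, and reindex so that $t_1\le\cdots\le t_{k-1}$. Task $\tau_i$
releases at most $U_it_i$ work in $[0,t_i)$ and at most $C_i$ in $[t_i,t_k)$.
Counting the work done in $[0,t_j)$ gives
\[
t_j<hC_k+\hs U_it_i+\sum_{i=1}^{j-1}C_i\qquad(j=1,\ldots,k).
\]
Thus all points fail, with $\alpha_i=\beta_i=1$ and $hC_k$ in place of $C_k$.
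Here $1-A\ge U_k>0$, so Lemmas~\ref{lem:main} and~\ref{lem:order} give
$(1-A)t_k<hC_k+B_1-Q^*$. Also $(1-A)r\ge(h-1)C_k$. Subtracting,
\[
t_k-r<\frac{C_k+B_1-Q^*}{1-A}.
\]
Since $\rho_i=T_i$, the right-hand side is the stated bound.
\end{proof}

\subsection{Multiprocessor Implicit-Deadline Systems}

We turn to the quadratic test for global RM in \cite[Appendix~C]{k2Q}, writing
out the condition $\hs U_i\le M$ that is implicit there. Extending the window
backwards to control the work carried into it is the method of Baker
\cite{Baker03} and Baruah et al.\ \cite{BBMS10}. We choose the start of the
window in one step, as is also done in \cite{push}.

\begin{theorem}
\label{thm:multi}
Consider implicit-deadline sporadic tasks under global RM, and let
$u=\max_{i\le k}U_i$. Suppose that the tasks in $hp(\tau_k)$ are schedulable
and $x=\hs U_i\le M$. Then $\tau_k$ is schedulable if
\begin{equation}
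\label{eq:grm}
u\le1-\frac{2x}{M}+\frac{1}{2M^2}\Bigl(x^2+\hs U_i^2\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $t_k$ is the first deadline missed by $\tau_k$. Let $N(t)$ be the
amount of time in $[t,t_k)$ during which fewer than $M$ jobs of $hp(\tau_k)$
run. Before $t_k$, each of $\tau_1,\ldots,\tau_k$ has at most one released and
unfinished job at a time, and this job runs at all times counted by $N$. Hence
\begin{equation}
\label{eq:window}
N(t)<u\,(t_k-t)
\end{equation}
holds at the release time $t=t_k-T_k$ of the late job. Take as time $0$ the
earliest release time of any job at which Eq.~\eqref{eq:window} holds. Then
$t_k\ge T_k$.

If a job of $\tau_i\in hp(\tau_k)$ is released at $r<0$ and is unfinished at
$0$, it has already run for at least $N(r)-N(0)>-ur\ge-U_ir$. Its remaining work
is thus at most $U_i(r+T_i)$, and the next release of $\tau_i$ is not before
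$r+T_i$. Define and sort $t_1,\ldots,t_{k-1}$ as in the proof of
Theorem~\ref{thm:uni}. It follows that $\tau_i$ executes at most $U_it_i$ in
$[0,t_i)$ and at most $U_it_i+C_i$ in $[0,t_k)$. Both bounds also hold when
$\tau_i$ has no release in $[0,t_k)$, since then $t_i=0$ and at most one of its
jobs runs.

In $[0,t_j)$, the tasks of $hp(\tau_k)$ execute at least
$M(t_j-N(0))>M(t_j-ut_k)$. Therefore
\[
t_j<ut_k+\hs\frac{U_it_i}{M}+\sum_{i=1}^{j-1}\frac{C_i}{M}
\qquad(j=1,\ldots,k).
\]
All points fail, with $\alpha_i=\beta_i=1/M$ and $ut_k$ in place of $C_k$. Under
RM we have $C_i\le U_iT_k\le U_it_k$, so Eq.~\eqref{eq:ab} holds with
$\alpha=\beta=1/M$. By Lemma~\ref{lem:quad}, Eq.~\eqref{eq:grm} is violated.
\end{proof}

\begin{corollary}
Let $c=3-\sqrt7$. Global RM meets all deadlines of an implicit-deadline sporadic
task system in which every $U_i\le c$ and the total utilization is at most $cM$.
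That is, it achieves the capacity augmentation factor
$1/c=\frac{3+\sqrt7}{2}$.
\end{corollary}

\begin{proof}
The task of highest priority is schedulable because $c\le1$. For each later task
in priority order, $x/M\le c$. As $1-2z+z^2/2$ decreases on $[0,2]$, the
right-hand side of Eq.~\eqref{eq:grm} is at least $1-2c+c^2/2=c\ge u$, and
Theorem~\ref{thm:multi} applies.
\end{proof}

\section{Conclusion and Extensions}

The schedulability test and the response time bound of \kq{} are two readings of
Eq.~\eqref{eq:key}. The proof also explains the quadratic term. A failing point
$t_i$ precedes $W$ by more than $B_i$, the work of the last jobs from the $i$-th
onward. This lowers the demand $a_it_i$ by more than $a_iB_i$ compared with
$a_iW$, and the amounts $a_iB_i$ sum to $Q$. Keeping only $b_i$ out of $B_i$
gives, for sporadic tasks, the earlier bound of Bini et al.\ \cite{BNRB09}.

We have not revisited the modeling of jitter, generalized multi-frame tasks, or
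multi-mode tasks in \cite{k2Q}. Those applications use the framework through
Lemmas~\ref{lem:main} to~\ref{lem:resp-order}, so the proofs given here can
replace the original proofs of these lemmas in each of them.

\end{document}
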